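\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\EE{\mathcal E}
\def\CC{\mathcal C}
\def\TT{\mathcal T}
\def\a{\alpha}
\def\s{\sigma}

\begin{document}

\title{Reinforced $k$-out percolation without sprinkling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the reinforced $k$-out model, every vertex of $\Z^d$ repeatedly selects $k$ of its edges, with a preference of strength $\a$ for edges that were often selected before. For $d=k=2$ and $\a=\infty$, Amir, Heydenreich and Hirsch proved that the infinitely reinforced edges, enlarged by an independent sprinkling, percolate in the ordinary or in the dual sense. We remove the sprinkling, show that the dual alternative holds, and extend the result to all large finite $\a$. We also prove that in high dimensions and under strong reinforcement, the model percolates in the ordinary sense if and only if $k\ge2$. Ordinary percolation for $d=k=2$ remains open.
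\end{abstract}
\maketitle

\section{Introduction}

A network whose edges are strengthened by use tends to concentrate on a small part of its connections. Such mechanisms serve as models for the pruning of synapses. They raise a basic question: can a local reinforcement rule discard most edges and still leave an infinite connected network?

Amir, Heydenreich and Hirsch \cite{AHH} introduced the reinforced $k$-out model as a candidate. In each round, every vertex of $\Z^d$ adds one unit of weight to $k$ of its edges, and a parameter $\a$ measures how strongly it prefers heavy edges. An edge is open if it is reinforced infinitely often. They conjectured that the open edges percolate when $d=k=2$ and $\a$ is large. Their main theorem concerns $\a=\infty$. It requires an independent sprinkling of extra edges, and it yields percolation for ordinary or for dual adjacency without saying which.

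We prove two theorems, both without sprinkling and both for all sufficiently large $\a\le\infty$. Theorem \ref{thm:plane} shows that for $d=k=2$ the closed clusters have exponential tails, so that the open edges percolate dually. Theorem \ref{thm:high} shows that in high dimensions the open edges percolate in the ordinary sense exactly when $k\ge2$. This answers the question above affirmatively on a lattice. We do not prove the planar conjecture itself.
\bigskip

\noindent{\bf Graph-based reinforcement.}
When vertices reinforce one edge at a time, at bounded rates and on a graph of bounded degree, very strong reinforcement leaves only finite components \cite{HHK1}. Percolating examples have been constructed on trees \cite{HHK2}. The case $k=1$ of Theorem \ref{thm:high} is a synchronous analog of the first result.
\bigskip

\noindent{\bf Independent $k$-out percolation.}
The first round of the model is the $k$-neighbor graph of \cite{JKLT}. Its directed version percolates for $k=2$ in the plane \cite{CHJK}, in high dimensions \cite{BJ}, and in fact in all dimensions \cite{LXZ}. These results do not transfer, since later rounds delete edges of that graph. For $\a=\infty$, edges selected by both endpoints in the first round do stay open. However, their mean degree is $k^2/(2d)$, which is too small when $k$ is fixed and $d$ is large.
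\bigskip

\noindent{\bf Percolation without FKG.}
The FKG inequality is not available, and \cite{AHH} relies on a sharp threshold argument. In the plane, we use a local modification that gives a closed path an endpoint. Jahnel and T\'obi\'as \cite{JT} used this idea for graphs of maximal degree two built on point processes. The difficulty here is that a change in the first round may affect all later rounds. We overcome it by first speeding up the process in a box without altering any selection far from the box. In high dimensions, we compare a branching process with planar oriented percolation, in the spirit of \cite{Pen,HM}.
\bigskip

Section \ref{sec:mod} defines the model and states the results. Section \ref{sec:stab} reduces large finite $\a$ to $\a=\infty$. Sections \ref{sec:plane} and \ref{sec:high} treat the plane and high dimensions.

\section{Model and main results}\label{sec:mod}

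Fix $d\ge2$, $1\le k\le2d$ and $\a\in(0,\infty]$. Every edge $e$ of $\Z^d$ starts with weight $W_e(0)=1$. In round $t\ge1$, each vertex $z$ selects a set $\s_z(t)$ of $k$ incident edges, independently of the other vertices given the past. Each edge then gains one unit of weight for every endpoint that selected it. Write $W_\s=\prod_{e\in\s}W_e$. For $\a<\infty$, the set $\s$ is selected with probability proportional to $W_\s(t-1)^\a$. For $\a=\infty$, it is uniform among the maximizers of $W_\s(t-1)$.

Let $\EE_\a$ be the set of edges that are selected infinitely often. These edges are \emph{open} and the others are \emph{closed}. Every vertex has at least $k$ open edges. We say that $\EE_\a$ \emph{percolates} if it has an infinite component. Distances are graph distances, $o$ is the origin, and the constants $c,C>0$ may change from line to line. We cite \cite{AHH} by the numbering of its arXiv version.

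\subsection{The planar case}

The guiding problem is the following.

\begin{conjecture}[{\cite[Conjectures 2 and 5]{AHH}}]\label{conj}
For $d=k=2$ and all sufficiently large $\a\le\infty$, the set $\EE_\a$ percolates almost surely.
\end{conjecture}

An edge set \emph{percolates dually} if it contains an infinite sequence of distinct edges in which consecutive edges lie on a common unit square. By \cite[Theorem 3]{AHH}, for every $\varepsilon>0$ the union of $\EE_\infty$ with an independent Bernoulli($\varepsilon$) bond percolation percolates or percolates dually.

Join two unit squares if they share an open edge, and call the resulting components \emph{dual clusters}. An infinite dual cluster implies dual percolation. Put $Q_n(v)=v+[-n,n]^2$ and $Q_n=Q_n(o)$.

\begin{theorem}[Dual percolation without sprinkling]\label{thm:plane}
Let $d=k=2$. There are $\a_0<\infty$ and $c,C>0$ such that for all $\a\in[\a_0,\infty]$ and $n\ge1$,
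\[
\P(\text{a path of closed edges joins $o$ to the complement of $Q_n$})\le Ce^{-cn}.
\]
Moreover, for these $\a$ there is almost surely exactly one infinite dual cluster. In particular, $\EE_\a$ percolates dually.
\end{theorem}

Adding edges preserves dual percolation, so this contains \cite[Theorem 3]{AHH}. The proof uses that closed paths cannot branch. Conjecture \ref{conj} would require control of dual paths across closed edges, which do branch, and our method does not provide it.

\subsection{High dimensions}

Here we obtain ordinary percolation for the optimal range of $k$.

\begin{theorem}[Percolation in high dimensions]\label{thm:high}
There is $d_0$ such that for every $d\ge d_0$ there is $\a_0(d)<\infty$ with the following property. For all $\a\in[\a_0(d),\infty]$,
\[
\P(\EE_\a\text{ percolates})=
\begin{cases}1&\text{if }2\le k\le 2d,\\ 0&\text{if }k=1.\end{cases}
\]
\end{theorem}

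Thus the analog of Conjecture \ref{conj} holds for all but finitely many pairs $(d,k)$ with $k\ge2$. For $k=2$ and $\a=\infty$, the percolating network has mean degree at most $4$, whatever the dimension. We do not compute $d_0$ or the thresholds $\a_0$.

\subsection{From $\a=\infty$ to $\a<\infty$}

We construct all the processes on one probability space. Let $\xi_{z,t,\s}$ be independent standard exponential variables, indexed by vertices, rounds and $k$-sets of edges at $z$. For $\a<\infty$, the vertex $z$ selects in round $t$ the set minimizing $\xi_{z,t,\s}W_\s(t-1)^{-\a}$. For $\a=\infty$, it selects the maximizer of $W_\s(t-1)$ with the smallest $\xi_{z,t,\s}$. In both cases, $\s_z(t)$ depends only on variables at vertices within distance $t-1$ of $z$. Translation-invariant events have probability $0$ or $1$.

The \emph{list} $L_{z,t}$ is the ordering of the $k$-sets at $z$ by increasing $\xi_{z,t,\s}$. The lists are independent and uniform, and they determine the process with $\a=\infty$.

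The following terms always refer to $\a=\infty$. The coloring is taken from \cite[Section 3]{AHH}. After round $t\ge1$, an edge is \emph{blue} if both endpoints selected it in that round, \emph{red} if neither did, and \emph{undecided} otherwise. Initially all edges are undecided. Blue and red edges are \emph{frozen}. A $k$-set at $z$ is \emph{admissible} if it contains all blue edges at $z$ and no red edge. The vertex $z$ is \emph{settled} if it has $k$ blue edges or only $k$ non-red edges. Let $\tau_z$ be the first round after which $z$ is settled. Part (1) of the next lemma is essentially \cite[Lemma 8]{AHH}.

\begin{lemma}[Freezing]\label{lem:freeze}
Let $\a=\infty$.
\begin{enumerate}
\item Frozen edges keep their color forever, and $\s_z(t+1)$ is the first set in $L_{z,t+1}$ that is admissible after round $t$.
\item We have $\P(\tau_z>t)\le Ce^{-ct}$, with constants depending on $d$. In all rounds $t\ge\tau_z$, the vertex $z$ selects the same set $\s_z^*$.
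\end{enumerate}
\end{lemma}

Hence $\EE_\infty=\bigcup_z\s_z^*$, and the closed edges are those that eventually turn red. Let $O_T$ be the set of edges that, after round $T$, are blue or are among the non-red edges of a vertex with only $k$ non-red edges. These are the \emph{certainly occupied} edges of \cite{AHH}. We have $\s_z^*\subseteq O_T$ whenever $\tau_z\le T$, so $O_T$ increases to $\EE_\infty$.

\begin{proposition}[Stability]\label{pr:stab}
Fix $d$, $k$, $T\ge1$ and $\delta>0$. There are $\a_0<\infty$ and a Bernoulli site percolation of \emph{irregular} vertices, with density at most $\delta$ and independent of the lists, such that the following holds for all $\a\in[\a_0,\infty]$. Suppose that no irregular vertex lies within distance $T+1$ of an endpoint of $e$. If $e\in O_T$, then $e\in\EE_\a$. If $e$ is red after round $T$, then $e\notin\EE_\a$.
\end{proposition}

\section{Proofs of Lemma \ref{lem:freeze} and Proposition \ref{pr:stab}}\label{sec:stab}

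\begin{proof}[Proof of Lemma \ref{lem:freeze}]
We show by induction that after round $t$, blue, undecided and red edges have weight greater than, equal to and less than $t+1$, respectively. Suppose this holds for $t$. Admissible sets exist, since $\s_z(t)$ is one when $t\ge1$. They are therefore exactly the maximizers of $W_\s(t)$. So in round $t+1$, blue edges are selected twice and red edges are not selected. An undecided edge gains $2$, $1$ or $0$ and is colored accordingly. This completes the induction and proves (1).

A settled vertex has only one admissible set. An unsettled vertex selects a uniform subset of its undecided edges, of a given size that is neither zero nor their total number. It thus selects a given undecided edge with probability in $[\frac1{2d},1-\frac1{2d}]$, independently of the other endpoint. That edge freezes with probability at least $\frac1{2d}$. Hence $\P(\tau_z>t)\le\P(\mathrm{Bin}(t,\frac1{2d})<2d)$, which proves (2).
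\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:stab}]
We may assume $\a<\infty$. Put $\rho_{z,t}=\max_\s\xi_{z,t,\s}/\min_\s\xi_{z,t,\s}$. These variables are iid and satisfy $\P(\rho_{z,t}>s)\le\binom{2d}{k}^2/s$. Being symmetric functions of the $\xi_{z,t,\s}$, they are independent of the lists. If $z$ selects $f$ but omits $g$ in round $t$, then exchanging the two edges shows that
\begin{equation}\label{eq:swap}
\big(W_g(t-1)/W_f(t-1)\big)^\a\le\rho_{z,t}.
\end{equation}

Let $\kappa=1/(20k)$ and choose $K$ with $\P(\rho_{z,t}>K)\le\kappa/2$. Call $z$ \emph{regular} if
\begin{enumerate}
\item[(i)] $\rho_{z,t}\le K'$ for all $t\le S$;
\item[(ii)] $\rho_{z,t}\le t^2$ for all $t>S$;
\item[(iii)] $\#\{s\le t:\rho_{z,s}>K\}\le\kappa t$ for all $t\ge S$.
\end{enumerate}
We take $S\ge T/\kappa$ so large that $(t/(2dT))^3>(t+1)^2$ for $t\ge S$, and that (ii) and (iii) both hold with probability at least $1-\delta/2$. This is possible by a union bound and the strong law of large numbers. We then take $K'$ such that (i) holds with probability at least $1-\delta/2$. Finally, let $\a_0\ge3$ satisfy
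\[
\Big(1+\frac1{2S}\Big)^{\a_0}>K'\quad\text{and}\quad\Big(1+\frac1{5k}\Big)^{\a_0}>K.
\]

Up to round $S$, distinct weights differ by a factor of at least $1+1/(2S)$. By \eqref{eq:swap} and (i), a regular vertex therefore follows the rule for $\a=\infty$ in these rounds. Let $e=xy$, and suppose that all vertices within distance $T$ of $x$ or $y$ are regular. By induction on the round, the two processes agree up to round $T$ at $x$, $y$ and their neighbors.

\emph{Red edges.} Let $e$ be red after round $T$. Then $W_e(T)\le T$, and at each endpoint $e$ is strictly lighter than $k$ other edges. This persists while $e$ is not selected, so $e$ is not selected in rounds $T,\dots,S$.

Now let $t\ge S$ and suppose that still $W_e(t)\le T$. The vertex $x$ has made $kt$ selections, at most $t$ of each edge. So it has selected $k$ of its edges at least $t/(2d)>T$ times each. If $x$ selects $e$ in round $t+1$, it omits one of these edges. Then \eqref{eq:swap} and (ii) give $(t/(2dT))^\a\le(t+1)^2$, which is false. The same applies to $y$. Thus $e$ is never selected after round $T$.

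\emph{Blue edges.} Let $e$ be blue after round $T$. At each endpoint it is strictly heavier than $2d-k$ other edges. This persists while $e$ gains the maximal amount $2$ per round. Hence both endpoints select $e$ in rounds $T,\dots,S$.

We claim that in a round $s>S$, an endpoint $z$ omits $e$ only if $\rho_{z,s}>K$. Suppose this holds up to round $t\ge S$. By (iii), each endpoint has omitted $e$ at most $T+\kappa t\le2\kappa t$ times, so
\[
W_e(t)\ge1+\Big(2-\frac1{5k}\Big)t.
\]
Suppose $z$ omits $e$ in round $t+1$, so that it selects $k$ other edges. In the first $t$ rounds, $z$ made at most $(k-1+2\kappa)t$ selections of edges other than $e$. So one of these $k$ edges, say $f$, satisfies
\[
W_f(t)\le1+t+\frac{k-1+2\kappa}{k}\,t\le1+\Big(2-\frac9{10k}\Big)t.
\]
Then $W_e(t)/W_f(t)\ge1+1/(5k)$, and \eqref{eq:swap} gives $\rho_{z,t+1}>K$. The claim follows by induction, and it implies $e\in\EE_\a$.

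\emph{Other edges of $O_T$.} Such an edge has an endpoint $x$ with $2d-k$ red edges after round $T$. The first case applies to all of them, because all vertices within distance $T+1$ of $x$ are regular. So $x$ selects its remaining $k$ edges in every later round.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

Let $d=k=2$. For $\a=\infty$, let $\CC$ be the component of $o$ in the graph of closed edges, and put $p_n=\P(\CC\not\subseteq Q_n)$. The main step is the following bound.

\begin{proposition}[Polynomial decay]\label{pr:poly}
We have $p_n\le Cn^{-3}$.
\end{proposition}

We also use the theorem of Liggett, Schonmann and Stacey \cite{LSS}. It states that for all $m$, $K$ and $\eta>0$ there is $\delta>0$ such that every $K$-dependent random subset of $\Z^m$ with marginals at most $\delta$ is stochastically dominated by Bernoulli($\eta$) site percolation.

\begin{lemma}[Peierls estimate]\label{lem:peierls}
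For all $m$ and $K$ there is $\delta>0$ with the following property. Suppose the bad sites of $\Z^m$ form a $K$-dependent field with marginals at most $\delta$. Then the probability that some self-avoiding path of $j$ sites from a given site contains at least $j/2$ bad sites is at most $2^{-j}$.
\end{lemma}

\begin{proof}
Apply \cite{LSS} with $\eta=(8m)^{-2}$. A union bound gives $(2m)^j2^j\eta^{j/2}=2^{-j}$.
\end{proof}

We apply this lemma to \emph{$L$-tiles}, the sets $u+[0,L)^m$ with $u\in L\Z^m$. The tiles met by a path from $x$ to $y$ contain a self-avoiding path of $\lfloor|x-y|_\infty/L\rfloor$ tiles that starts at the tile of $x$. We first deduce the theorem from Proposition \ref{pr:poly}.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Use Proposition \ref{pr:stab} with $T=L$. Call the $L$-tile at $u$ \emph{bad} if one of the following occurs:
\begin{enumerate}
\item some $z\in Q_{3L}(u)$ has $\tau_z>L$;
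\item a path of edges that are red after round $L$ joins the tile to the complement of $Q_{2L}(u)$;
\item $Q_{5L}(u)$ contains an irregular vertex.
\end{enumerate}
This event depends only on variables in $Q_{5L}(u)$, so the bad tiles form a $10$-dependent field. A tile is bad with probability at most $CL^2e^{-cL}+L^2p_L+(10L+1)^2\delta$. Choose $L$ large and then $\delta$ small, so that Lemma \ref{lem:peierls} applies. Let $\a\ge\a_0$.

If the tile at $u$ is not bad, then every edge meeting $Q_{2L}(u)$ is red after round $L$ or lies in $O_L$. In the second case it belongs to $\EE_\a$. So no closed path joins the tile to the complement of $Q_{2L}(u)$. For $n>4L$, a closed path from $o$ to the complement of $Q_n$ therefore meets only bad tiles. The probability that such a path exists is at most $2^{-\lfloor n/L\rfloor}$.

If all dual clusters are finite, then for every $n$ a closed circuit surrounds $Q_n$. It contains a vertex $v=(m,0)$ with $m\ge n$ and leaves $Q_m(v)$. This has probability at most $\sum_{m\ge n}Ce^{-cm}$, which tends to $0$. Hence an infinite dual cluster exists almost surely.

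Finally, all closed components are finite and have maximal degree at most two. The boundary of a dual cluster is therefore a disjoint union of closed circuits. A dual path between two different dual clusters crosses the boundary of the first an odd number of times, and hence it crosses one of these circuits an odd number of times. That circuit encloses one of the two clusters, so they cannot both be infinite.
\end{proof}

\subsection{Proof of polynomial decay -- Proposition \ref{pr:poly}}

For the rest of this section, $\a=\infty$. Call a self-avoiding path $(x_0,\dots,x_n)$ \emph{live} if all its edges are undecided after round $2$ and $x_1,\dots,x_n$ are unsettled after round $1$. Let $\Lambda_v$ consist of $Q_5(v)$ and all vertices reached by live paths from $Q_5(v)$. For $\ell\ge6$, call $v$ \emph{$\ell$-good} if $\Lambda_v\subseteq Q_\ell(v)$ and $\tau_z\le\ell$ for all $z\in Q_\ell(v)$. This event depends only on the lists in $Q_{2\ell}(v)$. An \emph{endpoint} of $\CC$ is a vertex of $\CC$ with exactly one closed edge.

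\begin{lemma}[Good vertices]\label{lem:good}
We have $\P(v\text{ is not $\ell$-good})\le Ce^{-c\ell}$.
\end{lemma}

\begin{lemma}[Creating an endpoint]\label{lem:cut}
For every $\ell\ge6$ there is $C_\ell<\infty$ such that for all $v\notin Q_2$,
\[
\P(v\in\CC,\ v\text{ is $\ell$-good})\le C_\ell\,\P(v\text{ is an endpoint of }\CC).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:poly}]
Call an $\ell$-tile bad if it contains a vertex that is not $\ell$-good. The bad tiles form a $6$-dependent field. By Lemma \ref{lem:good}, we can fix $\ell$ so that Lemma \ref{lem:peierls} applies.

Let $n\ge\ell$, and let $G_n$ be the number of $\ell$-good vertices in $\CC\setminus Q_n$. Since $\CC$ is connected and has maximal degree at most two, it has at most two endpoints. Summing Lemma \ref{lem:cut} over $v\notin Q_n$ gives
\[
\E G_n\le2C_\ell\,p_n.
\]
If $\CC\not\subseteq Q_{2n}$, then $\CC\setminus Q_n$ contains a path from $Q_{n+1}\setminus Q_n$ to the complement of $Q_{2n}$. The tiles it meets contain a self-avoiding path of $j=\lfloor n/\ell\rfloor$ tiles, starting at one of at most $Cn$ tiles. Outside an event of probability $Cn2^{-j}$, at least $j/2$ of these tiles are not bad, and then $G_n\ge j/2$. Hence $\frac j2(p_{2n}-Cn2^{-j})\le2C_\ell p_n$, and so
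\[
p_{2n}\le\frac Cn\,p_n+Ce^{-cn}.
\]
Three iterations give $p_{8n}\le Cn^{-3}$. The claim follows because $p_n$ is nonincreasing.
\end{proof}

\subsection{Proof that most vertices are good -- Lemma \ref{lem:good}}

\begin{proof}
Fix a self-avoiding path $(x_0,\dots,x_n)$ and reveal the first selections of its vertices in order. The vertex $x_i$ selects $x_{i-1}x_i$ with probability $1/2$. So all $n$ edges are undecided after round $1$ with probability $2^{-n}$.

Now condition on the entire first round and reveal the second selections in the same order. An unsettled vertex has at most one blue and at most one red edge. It therefore selects a given undecided edge with probability $1/3$, $1/2$ or $2/3$. So $x_{i-1}x_i$ stays undecided with conditional probability at most $2/3$. Altogether, the path is live with probability at most $3^{-n}$.

A self-avoiding path cannot make three consecutive turns in the same direction. After the first step, each group of three steps thus has at most $25$ possibilities. So there are at most $36\cdot25^{n/3}$ such paths of length $n$ from a given vertex. It follows that
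\[
\P(\Lambda_v\not\subseteq Q_\ell(v))\le121\cdot36\cdot(25/27)^{(\ell-5)/3}.
\]
Lemma \ref{lem:freeze} and a union bound handle the condition on the $\tau_z$.
\end{proof}

\subsection{Proof of the local modification -- Lemma \ref{lem:cut}}

\begin{proof}
Fix a realization in which all $\tau_z$ are finite, $v\in\CC$, and $v$ is $\ell$-good. We will make $v$ an endpoint of $\CC$ by changing only the lists $L_{z,t}$ with $z\in Q_\ell(v)$ and $t\le\ell$. There are $m=\ell(2\ell+1)^2$ such lists, each uniform on $6!=720$ values. Resampling them produces the required values with probability $720^{-m}$, which proves the lemma with $C_\ell=720^m$.

\emph{Step 1: speeding up.} For $x\in\Lambda_v$ and $t\le\ell$, move $\s_x^*$ to the top of $L_{x,t}$. We claim that the new selections are
\[
\tilde\s_x(t)=\begin{cases}\s_x^*&\text{if }x\in\Lambda_v,\\ \s_x(t)&\text{if }x\notin\Lambda_v.\end{cases}
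\]
Color the edges after each round according to $\tilde\s$. This coloring has two properties.
\begin{enumerate}
\item[(a)] An edge that is frozen after round $t$ under $\s$ has the same color after round $t$ under $\tilde\s$.
\item[(b)] An edge that is frozen under $\tilde\s$ keeps its color forever.
\end{enumerate}
For (a), both endpoints of a frozen edge already treat it as they do in their final selections. Property (b) is clear if both endpoints lie in $\Lambda_v$ or neither does. So let $x\in\Lambda_v$ and $w\notin\Lambda_v$ be neighbors. By the definition of $\Lambda_v$, under $\s$ either $w$ is settled after round $1$ or $xw$ is frozen after round $2$. In the first case, $\tilde\s_x$ and $\tilde\s_w$ are both constant in time. In the second case, (a) shows that $xw$ is frozen under $\tilde\s$ after every round $t\ge2$. Whenever it is frozen, its color is the one dictated by $\s_x^*$. This proves (b).

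Suppose that the new process agrees with $\tilde\s$ up to round $t\ge0$. By (b), the set $\tilde\s_x(t+1)$ is admissible for it. By (a), every set admissible for it was admissible in the old process. If $x\notin\Lambda_v$, then $\s_x(t+1)$ is therefore still the first admissible set in the unchanged list. If $x\in\Lambda_v$ and $t<\ell$, then $\s_x^*$ heads the list. If $x\in\Lambda_v$ and $t\ge\ell\ge\tau_x$, then $\s_x^*$ is the only admissible set. This proves the claim.

The closed edges have not changed. Moreover, all vertices of $Q_5(v)$ now make their final selection in round $1$. So all vertices of $Q_4(v)$ are settled after round $1$.

\emph{Step 2: ending the path.} Follow a self-avoiding closed path from $o$ towards $v$ until it first enters $Q_2(v)$. Continue along the cycle $Q_2(v)\setminus Q_1(v)$ to $v-(2,0)$, and then go to $v-(1,0)$ and $v$. Let $\gamma$ be the resulting self-avoiding path. By changing first-round lists in $Q_2(v)$, we prescribe the following first selections:
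\begin{itemize}
\item each vertex of $\gamma$ in $Q_2(v)\setminus\{v\}$ selects its two edges that are not on $\gamma$;
\item $v$ and $v+(0,\pm1)$ select their two vertical edges;
\item $v+(1,0)$ and $v+(1,\pm1)$ select their two horizontal edges.
\end{itemize}
The three groups of vertices are disjoint.

The vertices of $Q_4(v)\setminus Q_3(v)$ and their neighbors keep their first selections. So the former are still settled after round $1$. By induction on the round, all vertices outside $Q_3(v)$ make the same selections as after Step 1. Hence the edges of $\gamma$ with both endpoints outside $Q_3(v)$ remain closed.

Every other edge of $\gamma$ has both endpoints in $Q_4(v)$ and is red after round $1$. Indeed, an endpoint in $Q_2(v)$ omits it by prescription. If an endpoint $x$ lies outside $Q_2(v)$, then the edge belongs to the original closed path, so it is not in the first selection $\s_x^*$. Thus $\gamma$ is closed and $v\in\CC$.

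The two vertical edges at $v$ are blue. The two vertical edges at $v+(1,0)$ are red, so this vertex selects its edge to $v$ in every round. Hence $v$ has three open edges and is an endpoint of $\CC$.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

The main case is $2\le k\le d$. We treat it by exploring the process with $\a=\infty$.

Draw an \emph{arrow} $x\to y$ if $x$ selects $xy$ in round $1$. A \emph{query} of $z$ reveals all lists of $z$ and all arrows into $z$. Suppose finitely many queries have been made, each chosen on the basis of earlier answers. The unqueried vertices are then still independent. The first selection of such a vertex is uniform among the $k$-sets compatible with the answers, and its later lists are unaffected. In particular, suppose $z$ is unqueried and at most $J<2d$ vertices within distance $2$ of $z$ have been queried. Then the unqueried neighbors $w$ of $z$ send arrows to $z$ independently, and
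\begin{equation}\label{eq:in}
\P(w\to z\mid\text{answers})\le\frac{k}{2d-J}.
\end{equation}

For disjoint sets $I_1,I_2\subseteq\{1,\dots,d\}$, put
\[
\pi(x)=\Big(\sum_{i\in I_1}x_i,\ \sum_{i\in I_2}x_i\Big)\in\Z^2.
\]
The \emph{fiber} over a site $u\in\Z^2$ is $\pi^{-1}(u)$. The \emph{type} of an edge $xy$, seen from $x$, is $\pi(y)-\pi(x)$. It lies in $\{0,\pm a_1,\pm a_2\}$, where $a_1=(1,0)$ and $a_2=(0,1)$. The vertices within distance $2$ of a given vertex lie in at most $13$ fibers.

We process the sites $u$ of the nonnegative quadrant in a fixed order in which $u_1+u_2$ is nondecreasing. The \emph{children} of $u$ are $u+a_1$ and $u+a_2$, and $u$ is their \emph{parent}. The rules involve integers $N$ and $T$, and the irregular vertices of Proposition \ref{pr:stab}.
\begin{enumerate}
\item The site $(0,0)$ is \emph{launched}. Its \emph{seed} is a vertex in its fiber, supplied by an initial query. This works with positive probability, and we condition on that event.
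\item A launched site performs a \emph{trial}, which consists of finitely many queries. A successful trial provides a vertex in the fiber of each child, joined to the seed by a path of at most $N$ edges of $O_T$.
\item A launched site \emph{fails} if its trial is unsuccessful or if an irregular vertex lies within distance $R=N+T+1$ of its seed.
\item A site other than $(0,0)$ is launched if at least one parent was launched and no launched parent failed. Its seed is the vertex provided by one of its launched parents.
\end{enumerate}

\begin{proposition}[Reliable trials]\label{pr:trial}
For every $\eta\in(0,1)$ there is $d_0$ with the following property. For all $d\ge d_0$ and $2\le k\le d$, one can choose $I_1,I_2,N,T$, the initial query and the trials so that each trial is successful with conditional probability at least $1-\eta$, given everything revealed before it. These choices do not depend on the density of irregular vertices.
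\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:high}]
\emph{The case $2\le k\le d$.} Put $X_u=0$ if $u$ is launched and its trial is unsuccessful. Put $Y_u=0$ if $u$ is launched and the check in rule (3) finds an irregular vertex that was not seen before. Otherwise set these variables to $1$. Given the past, $X_u=0$ has probability at most $\eta$. Given the past and $X_u$, the event $Y_u=0$ has probability at most $(2R+1)^d\delta$. So $(X,Y)$ dominates a pair $(X',Y')$ of independent iid fields with these probabilities of zeros.

Call $u$ \emph{clear} if $X'_u=1$ and $Y'=1$ at all sites within distance $2R$ of $u$. Since $\pi$ does not increase distances, a clear site does not fail. By \cite{LSS}, for small $\delta$ the clear sites dominate Bernoulli($1-2\eta$) site percolation.

In that Bernoulli percolation, the sites whose parents are all occupied form a $2$-dependent field with marginals at least $1-4\eta$. Oriented site percolation on $\Z^2$ has a critical value below $1$. So by \cite{LSS} we can fix an absolute constant $\eta$ for which, with positive probability, an infinite oriented path from $(0,0)$ consists of sites whose parents are all clear. By induction, all sites of this path are launched.

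By Proposition \ref{pr:stab} and rules (3) and (4), the seed of every launched site is joined to the first seed in $\EE_\a$, provided that $\a$ is large. Hence $\EE_\a$ percolates with positive probability, and thus almost surely.

\emph{The case $k>d$.} Every vertex has fewer than $d$ closed edges, so it has an open edge in a positive coordinate direction. Following such edges gives an infinite path.

\emph{The case $k=1$.} For $\a=\infty$, a vertex with at least two open edges eventually has a blue edge, and this edge is its final selection. So an open edge between two such vertices is eventually blue. Blue edges form a matching, and hence $\EE_\infty$ contains no self-avoiding path with four edges.

Use Proposition \ref{pr:stab} with $T=L\ge6$. Call an $L$-tile bad if some vertex $z$ within distance $5$ of it has $\tau_z>L$, or if an irregular vertex lies within distance $L+6$ of it. If a tile is not bad, then $\EE_\a$ and $\EE_\infty$ agree on all edges whose endpoints are within distance $4$ of it. So an infinite open path meets only bad tiles. For large $L$ and small $\delta$, Lemma \ref{lem:peierls} excludes such a path.

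It remains to take for $\a_0(d)$ the largest of the finitely many thresholds obtained.
\end{proof}

We prove Proposition \ref{pr:trial} first for all $d\ge k\ge k_0$, where $k_0$ depends only on $\eta$. We then prove it for each fixed $k\ge2$ and all $d\ge d_0(k)$. Together, the two parts give the proposition with $d_0=\max_{2\le k<k_0}d_0(k)$.

\subsection{Proof of reliable trials for large $k$ -- Proposition \ref{pr:trial}}

\begin{proof}
Take $|I_1|=|I_2|=\lfloor d/2\rfloor$, $N=1$ and $T=2$. For $d\ge5$, at least a fifth of the edges at a vertex have type $a_1$, and likewise for $a_2$. Choose $M$ with $2(7/8)^M\le\eta$. Call $z$ \emph{rich} if $\s_z(2)$ contains at least $2M$ edges of each of these two types. A query of $z$ determines $\s_z(2)$. Our seeds are queried rich vertices, and the initial query asks that $o$ be rich.

Let $x$ be the seed of $u$. For $j=1,2$, choose $M$ edges $xy\in\s_x(2)$ of type $a_j$ with $y$ unqueried. This is possible because only the other parent of $u+a_j$ can have made queries in that fiber, and it made at most $M$. Query these vertices $y$ one by one. The trial is successful if for both $j$, one of them is rich and has $xy\in\s_y(2)$. The edge $xy$ is then blue after round $2$. It suffices to show that each $y$ has these two properties with conditional probability at least $1/8$.

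At most $J=26M$ vertices within distance $2$ of $y$ have been queried. As $k\to\infty$, the following statements hold with conditional probability tending to $1$, uniformly in $d\ge k$ and in the past:
\begin{enumerate}
\item[(i)] at most $2k$ arrows enter $y$;
\item[(ii)] the number $b$ of edges at $y$ that are blue after round $1$ is at most $2k/3$;
\item[(iii)] at least $k/6$ arrows of each type $a_1$, $a_2$ leave $y$.
\end{enumerate}
Indeed, ignore the at most $J$ edges to queried vertices. The count in (i), and the count in (ii) given $\s_y(1)$, are sums of independent indicators. By \eqref{eq:in}, their means are at most $(1+o(1))k$ and $(\frac12+o(1))k$. The counts in (iii) are hypergeometric with mean at least $(\frac15-o(1))k$. All variances are $O(k)$, so Chebyshev's inequality applies.

Condition on the arrows at $y$ and assume (i)--(iii). In round $2$, the vertex $y$ selects its blue edges and a uniform subset of size $k-b$ of its at most $k-b+2k$ undecided edges. Each non-red edge is thus selected with probability at least $1/7$. This applies to $xy$, which is not red because $xy\in\s_x(2)$. The number of selected edges of type $a_j$ has mean at least $k/42$ and variance at most $k$. So $y$ is rich with probability tending to $1$. The required probability is at least $\frac17-o(1)$, which exceeds $\frac18$ for $k\ge k_0$. The same estimate shows that $o$ is rich with positive probability.
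\end{proof}

\subsection{Proof of reliable trials for fixed $k$ -- Proposition \ref{pr:trial}}

Fix $k\ge2$. Edges without an arrow are red forever, so from round $2$ on the process runs on the graph of arrows. A \emph{source} is a vertex with no incoming arrow. It selects the same $k$ edges in every round, and these edges belong to $O_1$. In particular, no influence passes through a source.

We first describe the trial on a tree. Let $\TT$ be the random rooted tree of arrows in which every vertex has $k$ outgoing arrows in total and receives an independent Poisson($k$) number of arrows from its offspring. This is the local limit, as $n\to\infty$, of the graph on $n$ vertices in which each vertex points to $k$ uniformly chosen others. It is therefore unimodular. That is, for every nonnegative mass transport defined without reference to the root, the expected mass sent by the root equals the expected mass it receives. This remains true when the transport uses iid marks; see \cite{AL}.

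Run the process on $\TT$ from round $2$ on, with all edges undecided after round $1$. The proof of Lemma \ref{lem:freeze}, with the degree in place of $2d$, shows that every vertex settles almost surely. Thus every vertex has at least $k$ open edges, and $O_T$ increases to the set of open edges.

Condition on the root being a source, and let $y$ be the head of one of its arrows. A \emph{branch} is the subtree rooted at $y$, with every source in it turned into a leaf. Each such source has $k-1$ further outgoing arrows, which we call \emph{exits}. An exit is \emph{reachable} if its source is joined to $y$ by an open path.

\begin{lemma}[Exits of a branch]\label{lem:exit}
Almost surely, a branch has a reachable exit. With probability $c_k>0$, it has at least two.
\end{lemma}

\begin{proof}
Remove the sources from the open subgraph of $\TT$. The \emph{attachments} of a remaining component are the arrows that enter it from sources. A finite component has at least two attachments, because it is a tree and all its vertices had open degree at least $2$.

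Let every vertex of an infinite component with exactly one attachment send mass $1$ to the source of that attachment. The root sends mass at most $1$, so almost surely it does not receive infinite mass.

Hence, given that the root is a source, the component of $y$ almost surely has a second attachment. Its source lies in the branch and has $k-1\ge1$ reachable exits. Finally, with positive probability two offspring of $y$ are sources.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:trial} for fixed $k$]
\emph{Step 1: the trial on the tree.} Let $\theta\in(0,1/2)$. Give the edges and exits of a branch independent types, seen from the end nearer to $y$. Each of $\pm a_1,\pm a_2$ has probability $\theta/2$, and $0$ has probability $1-2\theta$. To \emph{inspect} a vertex is to reveal its arrows, their types, and its lists for the rounds $t\ge2$.

A \emph{search} inspects a branch breadth first, down to depth $D$. It stops without output if more than $M$ inspections would be needed, or as soon as it sees an edge of nonzero type that is not an exit. Otherwise, it outputs the exits whose sources have depth at most $D-T$ and are joined to $y$ in $O_T$. The inspected data determine this output. Indeed, it involves only selections up to round $T$ at depth at most $D-T+1$, and these depend only on data within distance $T-1$.

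Let $\zeta$ be the number of exits of type $0$ in the output. By Lemma \ref{lem:exit}, we can choose $T$, $D$ and $M$ large and then $\theta$ small, in this order, so that
\[
\P(\zeta=0)\le c_k\eta/8\quad\text{and}\quad\P(\zeta\ge2)\ge c_k/2.
\]
The types of the exits play no role in the stopping rule. So the output contains an exit of type $a_1$ with positive probability, and likewise for $a_2$.

Start a new search, on an independent branch, at the head of each exit of type $0$ in the output. The searches form a Galton--Watson process. Its extinction probability is at most $\P(\zeta=0)/\P(\zeta\ge2)\le\eta/4$, by comparison with the offspring variable $\min(\zeta,2)$. On survival, infinitely many independent searches are made, so almost surely both types $a_1$ and $a_2$ occur in their outputs. Hence there is $N_0$ such that both types occur within the first $N_0$ searches with probability at least $1-\eta/2$.

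The trial consists of these at most $N_0$ searches, and it provides the heads of two such exits. Put $N=N_0M+1$. The trial makes fewer than $N$ inspections, and the paths to the two heads have at most $N$ edges, all in $O_T$.

\emph{Step 2: the trial in $\Z^d$.} Take $|I_1|=|I_2|=\lfloor\theta d\rfloor$. A vertex is \emph{untouched} if neither it nor any neighbor has been queried. An unqueried vertex is \emph{pending} if exactly one arrow at it has been revealed. The initial query asks that $o$ be a source with an arrow of type $0$. The head of this arrow is the first seed.

At a launched site $u$, we run the trial of Step 1 from the seed, with queries in place of inspections. A query of $z$ is \emph{clean} if the newly revealed arrows join $z$ to distinct, previously untouched vertices. At the first query that is not clean, the trial ends unsuccessfully. Only edges of type $0$ are followed, so all queries of this trial lie in the fiber over $u$.

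Every vertex is pending at the moment when a trial queries it. To see this, note that a clean query makes the newly discovered vertices pending and keeps the other unqueried pending vertices pending. The seed of $u$ was pending when it was discovered. Before the trial at $u$, only the parents of $u$ can have queried further neighbors of it. Their queries were clean, since $u$ is launched.

Consider a query of a pending vertex $z$. At most $J=13N$ vertices within distance $2$ of $z$ have been queried. Each of them makes at most two neighbors of $z$ touched, so all but $2J$ neighbors are untouched. The $k$ or $k-1$ unknown outgoing arrows of $z$ form a uniform subset of its edges to unqueried neighbors. The untouched neighbors point to $z$ independently, each with probability $k/(2d)$. For the other unqueried neighbors we have \eqref{eq:in}.

Let $d\to\infty$. Uniformly in the past, the query is clean with probability tending to $1$. By the Poisson approximation, the numbers and types of the new arrows converge in total variation to those of an inspection. The later lists of $z$ are fresh. A trial makes fewer than $N$ queries, so for $d\ge d_0(k)$ it can be coupled to agree with the trial on the tree with probability at least $1-\eta/2$.

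The paths it finds lie in $O_T$ for the process on $\Z^d$, because this is determined by the queried data. The trial is therefore successful with conditional probability at least $1-\eta$.
\end{proof}

\end{document}
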